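\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Cosmetic crossings and complements of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized crossing change is {\em cosmetic} if it is not nugatory and yet preserves the oriented knot type. It is conjectured that there are none. We show that a cosmetic change of any order, on a knot with a unique minimal genus Seifert surface, gives the complement of that surface a symmetry of infinite order. As a result, the complement contains an essential disc or annulus whose distance from the knot, in the curve graph, is bounded in terms of the genus. Thus the conjecture holds for every knot with a sufficiently complicated free Seifert surface. Moreover, every Seifert matrix is realized by a pattern none of whose satellites admits a cosmetic change.
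\end{abstract}

\maketitle

\section{Introduction}

Kalfagianni and Lin \cite{KL1} showed that the crossing changes which make a satellite knot $n$-adjacent to the unknot can be performed inside any companion solid torus. Their argument starts from a minimal genus Seifert surface that misses the crossing circles, and it relies on the drop in genus. When the unknot is replaced by an arbitrary knot the genus need not drop, and one meets the basic open problem of the theory of adjacency \cite{KL2,CDS}: can a knot be adjacent to itself in a non-trivial way? In this paper we give a negative answer whenever the complement of the Seifert surface is complicated enough. Nothing is assumed about the order of the crossing change or about the homological invariants of the knot.

\smallskip

A {\em crossing disc} for an oriented knot $K\subset S^3$ is a disc $D$ that $K$ pierces twice, in opposite directions. Its boundary $L$ is a {\em crossing circle}. A {\em generalized crossing change of order} $q\neq0$ inserts $q$ full twists along $D$. We denote the resulting knot by $K(q)$; the orders $\pm1$ are the ordinary crossing changes. The circle $L$ is {\em nugatory} if it bounds a disc in $S^3\setminus K$. The change is {\em cosmetic} if $L$ is not nugatory and $K(q)$ is isotopic to $K$ as an oriented knot. Lin's conjecture \cite[Problem 1.58]{Ki}, in its generalized form, says that cosmetic changes do not exist.

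The conjecture is known for the unknot \cite{ST}, for 2-bridge knots \cite{To} and for fibered knots \cite{Ka}. Extending work of Lidman and Moore \cite{LM}, Lee \cite{Le} recently proved it for all knots whose double branched cover is an L-space. There are also results for genus one knots \cite{BFKP,It}, for certain satellites \cite{BK}, for crossings whose smoothing is a split link \cite{Wa}, and for the far ends of each twist family \cite{KLMWZ}.

To state our result, let $S$ be a Seifert surface for $K$ of genus $g\geq1$. Thicken it to a handlebody $V=S\times[-1,1]$, with $S=S\times\{0\}$, and set
$$\Sigma=\partial V,\qquad W=S^3\setminus{\rm int}(V).$$
We call $W$ the {\em complement} of $S$, and we say that $S$ is {\em free} if $W$ is a handlebody. The knot $K=\partial S\times\{0\}$ is an essential curve on the closed surface $\Sigma$ of genus $2g$. It is therefore a vertex of the curve graph of $\Sigma$, whose metric we denote by $d$.

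\begin{defi}
The {\em distance} $d(S)$ is the least value of $d(K,x)$, where $x$ is a boundary component of an essential disc or annulus in $W$. If $W$ contains no such disc or annulus, we set $d(S)=\infty$.
\end{defi}

\begin{theo}\label{main}
For each $g\geq1$ there is a number $D(g)>2g$ with the following property. Let $K$ be a knot of genus $g$ that has a unique minimal genus Seifert surface $S$, up to isotopy. If $d(S)\geq D(g)$, then $K$ admits no cosmetic generalized crossing change of any order.
\end{theo}

For free surfaces, minimality and uniqueness follow from the hypothesis on the distance.

\begin{corol}\label{free}
Let $K$ bound a free Seifert surface $S$ of genus $g$ with $d(S)\geq D(g)$. Then $S$ is the unique minimal genus Seifert surface of $K$, and $K$ admits no cosmetic generalized crossing change.
\end{corol}

These hypotheses place no restriction on the Seifert form. By a {\em Seifert matrix} we mean an integral $2g\times2g$ matrix $A$, with $g\geq1$, such that $\det(A-A^T)=1$.

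\begin{corol}\label{examples}
Let $A$ be a $2g\times 2g$ Seifert matrix.

a) There are infinitely many knots of genus $g$ that have a free Seifert surface with matrix $A$ and admit no cosmetic generalized crossing change.

b) There is a pattern $P$ of winding number zero such that every satellite with pattern $P$ and non-trivial companion has genus $g$, has Seifert matrix $A$, and admits no cosmetic generalized crossing change.
\end{corol}

In particular, we obtain knots of every genus with trivial Alexander polynomial, for which obstructions coming from the Seifert form say nothing. In part b) the companion is arbitrary, whereas the satellite theorem of \cite{BK} excludes composite, torus and cable companions.

\begin{remark}
We do not settle the conjecture. Our argument does not reach knots with several minimal genus Seifert surfaces, or those for which $d(S)$ is small. The constant $D(g)$ is expressed through constants of the curve graph, and we do not evaluate it.
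\end{remark}

Converting a cosmetic change into an equation in the mapping class group of the doubled Seifert surface is an idea of Kalfagianni \cite{Ka}, who used it for fibered knots. Uniqueness of the Seifert surface was exploited, in genus one, in \cite{BFKP}. The principle that large distance forces finite symmetry goes back to Namazi \cite{Na}. The new ingredient is Lemma \ref{infinite}, which plays the reflection of $S\times[-1,1]$ against the handedness of the twist.

Section 2 collects the results that we quote. In Section 3 we associate to a cosmetic change a symmetry of $W$ and show that it has infinite order. Theorem \ref{main} is proved in Section 4. Section 5 treats free surfaces and satellites and contains the proofs of the two corollaries.

\section{Preliminaries}

We write $T_c$ for the right-handed Dehn twist along a curve $c$. A properly embedded disc or annulus is {\em essential} if it is incompressible and not boundary parallel. For a disc, this means that its boundary is an essential curve.

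We begin with two facts about Seifert surfaces. Part a) below is a consequence of Gabai's work \cite[Corollary 2.4]{Ga}; see \cite[Theorem 3.1]{KL2}. Part b) follows from Kakimizu's connectivity theorem \cite[Theorem A]{Kak}.

\begin{theo}\label{seifert}
a) Let $L$ be a crossing circle for $K$ that is not nugatory. If $K$ and $K(q)$ have the same genus for some $q\neq0$, then $K$ has a minimal genus Seifert surface disjoint from $L$.

b) Let $S$ be an incompressible Seifert surface for $K$ that is not the unique minimal genus Seifert surface. Then $K$ bounds an incompressible Seifert surface $S'$, of genus at most that of $S$, which meets $S$ only in $K$ and is not isotopic to $S$.
\end{theo}

In part b) we may regard $S'$ as a properly embedded surface in $W$ with boundary $K$. It is incompressible in $W$. It is not boundary parallel, because both halves of $\Sigma\setminus K$ are isotopic to $S$.

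The next theorem is due to Smith \cite{Sm}. He states it as the non-existence of Lefschetz fibrations over the sphere whose monodromy lies in the Torelli group.

\begin{theo}\label{smith}
On a closed surface of genus at least two, a non-empty product of right-handed Dehn twists along essential separating curves is never isotopic to the identity.
\end{theo}

We also need three properties of the curve graph, proved in \cite{MM1}, \cite{Bo} and \cite{MM2} respectively. A set of vertices is {\em $\kappa$-quasiconvex} if every geodesic joining two of its points stays within $\kappa$ of it.

\begin{theo}\label{curve}
Let $\Sigma$ be a closed surface of genus at least two. There are positive integers $\delta$, $R$, $N$ and $\kappa$, depending only on the genus, such that the following hold.

a) Geodesic triangles in the curve graph of $\Sigma$ are $\delta$-thin.

b) If $d(x,y)\geq R$, then at most $N$ mapping classes move both $x$ and $y$ by at most $4\delta$.

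c) If $\Sigma$ is a boundary component of a compact orientable $3$-manifold, then the essential curves on $\Sigma$ that bound discs in the manifold form a $\kappa$-quasiconvex set.
\end{theo}

Finally, we use the theory of the characteristic submanifold \cite{Jo} in the following form.

\begin{theo}\label{joh}
Let $W$ be the complement of a Seifert surface of positive genus, and suppose that $\Sigma=\partial W$ is incompressible in $W$.

a) If $W$ contains no essential annulus, then every homeomorphism of $W$ restricts to a mapping class of finite order on $\Sigma$.

b) Otherwise there is a non-empty collection of disjoint essential annuli in $W$ that is preserved, up to isotopy, by every homeomorphism of $W$.
\end{theo}

Here $W$ is irreducible, since $V$ is connected. Part a) holds because the twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $W$. In part b) we take the annuli in the frontier of the characteristic submanifold. There is at least one of these. For otherwise $W$ would be a twisted $I$-bundle over a closed non-orientable surface, and such a surface does not embed in $S^3$.

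\section{The symmetry produced by a cosmetic change}

Throughout this section $S$ is a compact oriented surface of genus $g\geq1$ with one boundary component. We set $V=S\times[-1,1]$ and $\Sigma=\partial V$. For an essential arc $\alpha\subset S$ and an orientation preserving homeomorphism $\psi$ of $S$, we define their {\em doubles} by
$$\widehat\alpha=\partial(\alpha\times[-1,1]),\qquad \widehat\psi=(\psi\times{\rm id})|_\Sigma .$$
The curve $\widehat\alpha$ bounds a disc in $V$. It is essential in $\Sigma$: either it is non-separating, or both of its sides have positive genus.

\subsection{Twisted doubles}

\begin{lem}\label{infinite}
Let $\alpha$ be an essential arc on $S$, let $\psi$ be an orientation preserving homeomorphism of $S$, and let $q\neq0$. Then $h=T_{\widehat\alpha}^{\,q}\,\widehat\psi$ has infinite order in the mapping class group of $\Sigma$.
\end{lem}

\begin{proof}
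Suppose that $h^n=1$ for some $n\geq1$, and let $c_i$ be the double of the arc $\psi^{i-1}(\alpha)$. Since $\widehat\psi\,T_{c_i}=T_{c_{i+1}}\widehat\psi$, we have $h^n=T_{c_1}^q\cdots T_{c_n}^q\,\widehat\psi^{\,n}$. Hence
\begin{equation}\label{plus}
T_{c_1}^q\cdots T_{c_n}^q=\widehat\psi^{\,-n}.
\end{equation}
Let $r$ be the reflection of $\Sigma$ given by $r(x,s)=(x,-s)$. It commutes with $\widehat\psi$, preserves each $c_i$, and reverses the orientation of $\Sigma$. So $rT_{c_i}r^{-1}=T_{c_i}^{-1}$, and conjugating (\ref{plus}) by $r$ gives
\begin{equation}\label{minus}
T_{c_1}^{-q}\cdots T_{c_n}^{-q}=\widehat\psi^{\,-n}.
\end{equation}
Multiplying (\ref{plus}) by the inverse of (\ref{minus}), we find
\begin{equation}\label{relation}
T_{c_1}^q\cdots T_{c_n}^q\;T_{c_n}^q\cdots T_{c_1}^q=1 .
\end{equation}
After taking inverses if necessary, we may assume that $q>0$ in (\ref{relation}).

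The curves $c_i$ all bound discs in $V$, so their algebraic intersection numbers $\langle c_i,c_j\rangle$ vanish. The left hand side of (\ref{relation}) therefore acts on $H_1(\Sigma;\mathbb Z)$ by
$$x\longmapsto x\pm2q\sum_{i=1}^n\langle x,c_i\rangle\,c_i ,$$
where the sign depends only on conventions. This map is the identity. Pairing with $x$, we get $\sum_i\langle x,c_i\rangle^2=0$ for every $x$. Thus every $c_i$ is null-homologous, and so it is an essential separating curve. Now (\ref{relation}) contradicts Theorem \ref{smith}.
\end{proof}

We record a simple observation for later use. A boundary component of a neighborhood of $\alpha\cup\partial S$, lying in the interior of $S$, is essential in $S$. Its copy on $S\times\{1\}$ is an essential curve on $\Sigma$ that misses both $K=\partial S\times\{0\}$ and $\widehat\alpha$. Consequently
\begin{equation}\label{two}
d(K,\widehat\alpha)\leq2\qquad\text{and}\qquad d\big(K,T_{\widehat\alpha}^{\,q}(K)\big)\leq2\quad\text{for all } q.
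\end{equation}

\subsection{Finding the symmetry}

\begin{lem}\label{symmetry}
Let $K$ be a non-trivial knot with a unique minimal genus Seifert surface $S$, and let $W$ be the complement of $S$. If $K$ admits a cosmetic generalized crossing change, then there is an orientation preserving homeomorphism of $W$ whose restriction $h$ to $\Sigma$ has infinite order and satisfies $d(K,h(K))\leq2$.
\end{lem}

\begin{proof}
Let $L=\partial D$ be the crossing circle and let $q$ be the order of the change. By Theorem \ref{seifert} a) and uniqueness, we may assume that $S$ is disjoint from $L$ and transverse to $D$. Then $S\cap D$ consists of an arc $\alpha$, joining the two points of $K\cap D$, together with some circles.

Since $S$ is incompressible, the circles that bound discs in $D\setminus\alpha$ can be removed by surgery, without changing the genus or meeting $L$. The remaining circles are parallel to $L$ in $D\setminus\alpha$. We remove them by shrinking $D$ towards $\alpha$, which moves $L$ by an isotopy in the complement of $K$. So we may assume that $S\cap D=\alpha$, and we may choose the thickening $V$ so that $V\cap D=\alpha\times[-1,1]$.

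The arc $\alpha$ is essential in $S$. Indeed, if it cut off a disc $E$, then part of the boundary of a neighborhood of $E\times[-1,1]$ would give a disc bounded by $L$ and disjoint from $K$.

Let $t:V\to V$ be the full twist along the disc $\alpha\times[-1,1]$, with its direction chosen so that $K(q)=t^q(K)$. On $\Sigma$ it restricts to $T_{\widehat\alpha}^{\pm1}$. The surface $t^q(S)$ is a Seifert surface for $K(q)$ of the same genus as $S$.

Since the change is cosmetic, there is an orientation preserving homeomorphism $F$ of $S^3$ that carries $K$ to $K(q)$ and respects their orientations. Then $F^{-1}(t^q(S))$ is a minimal genus Seifert surface for $K$. By uniqueness, we may alter $F$ by an isotopy so that $F(S)=t^q(S)$.

The map $F$ preserves the orientations of these surfaces, and hence it preserves their sides. Both $F(V)$ and $t^q(V)=V$ are thickenings of $t^q(S)$. By uniqueness of collars, a further isotopy arranges that
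$$F|_V=t^q\circ(\psi\times{\rm id})$$
for some orientation preserving homeomorphism $\psi$ of $S$.

In particular $F(W)=W$, and $h=F|_\Sigma=T_{\widehat\alpha}^{\pm q}\,\widehat\psi$. By Lemma \ref{infinite}, $h$ has infinite order. As $\widehat\psi$ preserves $K$, we have $h(K)=T_{\widehat\alpha}^{\pm q}(K)$, and (\ref{two}) gives the bound on the distance.
\end{proof}

\section{The proof of the main result}

Let $\delta$, $R$, $N$ and $\kappa$ be the constants of Theorem \ref{curve} for the closed surface of genus $2g$. We set
$$D(g)=\max\{\kappa+4\delta+2N+R+2,\ 2g+1\}.$$

\begin{lem}\label{displace}
Let $\DD$ be a non-empty $\kappa$-quasiconvex set of curves on $\Sigma$, and let $h$ be a mapping class of infinite order with $h(\DD)=\DD$. If $d(K,h(K))\leq2$, then $d(K,\DD)<D(g)$.
\end{lem}

\begin{proof}
Set $\rho=d(K,\DD)$. Let $\sigma:[0,\rho]\to{}$(curve graph) be a geodesic from a nearest point $p\in\DD$ to $K$. Since $\DD$ is invariant, we have $d(h^k\sigma(s),\DD)=s$ for all $k$ and $s$.

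\smallskip

{\it Claim.} If $0\leq k\leq N$ and $\kappa+2\delta<s<\rho-2N-2\delta$, then $d(\sigma(s),h^k\sigma(s))\leq4\delta$.

\smallskip

{\it Proof of Claim.} Consider the geodesic quadrilateral with sides $\sigma$, $[K,h^k(K)]$, $h^k\sigma$ and $[h^k(p),p]$. The point $\sigma(s)$ lies within $2\delta$ of one of the last three sides.

The side $[h^k(p),p]$ stays within $\kappa$ of $\DD$, so its distance from $\sigma(s)$ is at least $s-\kappa>2\delta$. The side $[K,h^k(K)]$ has length at most $2N$, so its distance from $\sigma(s)$ is at least $\rho-s-2N>2\delta$.

Therefore $d(\sigma(s),h^k\sigma(s'))\leq2\delta$ for some $s'$. Comparing the distances of these two points from $\DD$, we see that $|s-s'|\leq2\delta$. The claim follows.

\smallskip

Now suppose that $\rho\geq D(g)$. The claim applies to $s_1=\kappa+2\delta+1$ and to $s_2=s_1+R$. So the $N+1$ distinct mapping classes $1,h,\dots,h^N$ move both $\sigma(s_1)$ and $\sigma(s_2)$ by at most $4\delta$. These two vertices are at distance $R$, which contradicts Theorem \ref{curve} b).
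\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ admits a cosmetic generalized crossing change, and let $h$ be the mapping class given by Lemma \ref{symmetry}. We will find a set $\DD$ to which Lemma \ref{displace} applies, consisting of boundary curves of essential discs or annuli in $W$. This will show that $d(S)<D(g)$.

If $\Sigma$ is compressible in $W$, let $\DD$ be the set of boundaries of essential discs in $W$. It is invariant under $h$, because $h$ extends over $W$. It is $\kappa$-quasiconvex by Theorem \ref{curve} c).

Suppose instead that $\Sigma$ is incompressible in $W$. Since $h$ has infinite order, Theorem \ref{joh} a) shows that $W$ contains an essential annulus. Let $\DD$ be the set of boundary curves of the annuli in Theorem \ref{joh} b). It is invariant under $h$. It has diameter at most one, so it is $\kappa$-quasiconvex.

In both cases Lemma \ref{displace} gives $d(S)\leq d(K,\DD)<D(g)$, contrary to the hypothesis.
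\end{proof}

\section{Free Seifert surfaces and satellites}

To apply Theorem \ref{main} we need to exclude a second Seifert surface. For this we use the following standard estimate (compare \cite{Ha}). Essential discs are counted among the incompressible surfaces.

\begin{lem}\label{compress}
Let $M$ be a compact, orientable, irreducible $3$-manifold, and let $\Sigma$ be a boundary component of genus at least two. Let $F\subset M$ be a connected, orientable, incompressible surface that is not boundary parallel, and let $\gamma$ be a component of $\partial F\cap\Sigma$. Then there is another such surface $F'$ with the following properties:
\begin{itemize}
\item $\chi(F')\geq\chi(F)$;
\item $F'$ has no boundary compression into $\Sigma$;
\item some component of $\partial F'\cap\Sigma$ is within distance $1-\chi(F)$ of $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $1-\chi(F)$. If $F$ has no boundary compression into $\Sigma$, we take $F'=F$. Otherwise we perform one. The resulting surface $F_1$ is incompressible, and its boundary can be isotoped off $\partial F$.

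Some component $F_2$ of $F_1$ is not boundary parallel. Indeed, $F$ is recovered from $F_1$ by attaching a band along $\Sigma$. If all components of $F_1$ were boundary parallel, then $F$ would be boundary parallel or compressible, according as the band runs outside or inside the regions of parallelism.

If $F_1$ is disconnected then neither of its components is a disc, because we compressed along an essential arc of $F$. So in every case $\chi(F_2)\geq\chi(F)+1$. The curves of $\partial F_2\cap\Sigma$ are essential and are within distance one of $\gamma$. We now apply the inductive hypothesis to $F_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Since $d(S)>1$, no essential disc in $W$ is disjoint from $K$. Hence $S$ is incompressible.

Suppose that $S$ is not the unique minimal genus Seifert surface. Then Theorem \ref{seifert} b) gives an incompressible surface $S'\subset W$, not boundary parallel, with $\partial S'=K$ and $\chi(S')\geq1-2g$. We apply Lemma \ref{compress} to it. In a handlebody, the only connected surfaces that are both incompressible and boundary incompressible are discs. So we obtain an essential disc whose boundary is within distance $2g$ of $K$. This contradicts $d(S)\geq D(g)>2g$.

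Thus $S$ is the unique minimal genus Seifert surface, and Theorem \ref{main} applies.
\end{proof}

The next lemma allows us to prescribe the Seifert matrix while keeping the distance large.

\begin{lem}\label{matrix}
Let $V\subset S^3$ be a handlebody of genus $2g$, let $Y$ be a set of essential curves on $\partial V$, and let $A$ be a $2g\times2g$ Seifert matrix. Suppose that the boundary of some essential disc of $V$ has distance greater than $n+3+2g(2g+1)$ from every curve of $Y$. Then $V$ is a thickening of a Seifert surface with matrix $A$ whose boundary has distance greater than $n$ from every curve of $Y$.
\end{lem}

\begin{proof}
At the cost of one in the distance, we may take the disc to be non-separating. All non-separating discs are equivalent under homeomorphisms of $V$. So we can write $V=S\times[-1,1]$ in such a way that the disc is $\alpha\times[-1,1]$. By (\ref{two}), the curve $\partial S$ has distance greater than $n+2g(2g+1)$ from $Y$.

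Choose a basis of $H_1(S)$ in which the Seifert matrix $A_S$ satisfies $A_S-A_S^T=A-A^T$. This is possible because all unimodular alternating forms of a given rank are isomorphic. The matrix $A-A_S$ is then symmetric. It is therefore an integral combination of the $g(2g+1)$ matrices $vv^T$, where $v$ is one of the vectors $e_i$ or $e_i+e_j$ with $i<j$.

Each such $v$ is primitive, so it is given by intersection with an essential arc $\beta\subset S$. Twisting $S$ a total of $k$ times along $\beta\times[-1,1]$ adds $\pm k\,vv^T$ to the Seifert matrix. The handlebody $V$ is again a thickening of the new surface, and by (\ref{two}) the boundary moves by at most two. After $g(2g+1)$ such steps we reach the matrix $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
a) By \cite{MMS}, there are knots in $S^3$ whose exteriors have Heegaard splittings of genus $2g$ and arbitrarily large distance. Filling in the knot, we obtain splittings $S^3=V\cup W$ in which some essential disc of $V$ is as far as we like from the set $Y$ of boundaries of essential discs of $W$.

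By Lemma \ref{compress}, the boundary curves of an essential annulus in $W$ are within distance one of $Y$. So Lemma \ref{matrix} gives free Seifert surfaces $S$ with matrix $A$ for which $d(S)$ is finite and arbitrarily large.

Once $d(S)\geq D(g)$, Corollary \ref{free} applies. The surface $S$ is then unique, so $d(S)$ is an invariant of the knot. Hence infinitely many distinct knots occur.

\smallskip

b) Let $V_1\subset S^3$ be a standard solid torus. Myers' theorem \cite{My}, applied to $2g$ arcs in the complement of a ball in $V_1$, gives a handlebody $V\subset{\rm int}(V_1)$ of genus $2g$ with the following property. The manifold $W_0=V_1\setminus{\rm int}(V)$ is irreducible, has incompressible boundary, and contains no essential annuli or tori.

Such a manifold contains, up to isotopy, only finitely many connected, incompressible, boundary incompressible surfaces with $\chi\geq1-2g$ (see \cite{JO}). Let $Y$ be the finite set of their boundary curves on $\Sigma=\partial V$. Some pseudo-Anosov maps extend over $V$, so the boundaries of the essential discs of $V$ form a set of infinite diameter. By Lemma \ref{matrix}, $V$ is a thickening of a surface $S$ with matrix $A$ whose boundary $P$ has distance greater than $2g$ from every curve of $Y$. The pattern $P$ has winding number zero, since it bounds $S\subset V_1$.

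\smallskip

{\it Claim.} No connected, orientable, incompressible surface $F\subset W_0$ with $\chi(F)\geq1-2g$ and $\partial F\cap\Sigma=P$ exists, unless it is boundary parallel.

\smallskip

{\it Proof of Claim.} Otherwise Lemma \ref{compress} gives a surface $F'$ with a boundary curve on $\Sigma$ within distance $2g$ of $P$. It has no boundary compression into $\Sigma$. It has none into the torus $\partial V_1$ either, since it would then be an annulus parallel into that torus. So its boundary curves on $\Sigma$ belong to $Y$, a contradiction.

\smallskip

Now let $K$ be the satellite with pattern $P$ and non-trivial companion $J$, formed with the usual zero framing. The image of $S$, which we still call $S$, has Seifert matrix $A$. Its complement is $W=W_0\cup_T X_J$, where $X_J$ is the exterior of $J$ and $T$ is the companion torus. The torus $T$ is incompressible on both sides.

Any essential disc in $W$ could be isotoped off $T$ and into $W_0$. So $\Sigma$ is incompressible in $W$, and $S$ is incompressible. Next, take an essential annulus in $W$ that meets $T$ minimally. Either it lies in $W_0$, or an outermost piece of it is an essential annulus in $W_0$ joining $\Sigma$ to $T$. Both are impossible. Hence $d(S)=\infty$.

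Finally, suppose that $S$ is not the unique minimal genus Seifert surface of $K$. Take $S'\subset W$ as in Theorem \ref{seifert} b), and isotope it to meet $T$ in curves that are essential on both surfaces. Let $F$ be the component of $S'\cap W_0$ that contains $\partial S'$. It is incompressible, and $\chi(F)\geq\chi(S')\geq1-2g$. It is not boundary parallel: either it equals $S'$, or it meets both $\Sigma$ and $T$. This contradicts the claim.

So $K$ has genus $g$ and its minimal genus Seifert surface is unique. By Theorem \ref{main}, $K$ admits no cosmetic generalized crossing change.
\end{proof}

\end{document}
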